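# Random Recursive Simplicial Complexes of Unbounded Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random simplicial complex in which each new vertex is coned over a face chosen uniformly among all existing faces. Its growth was previously known only when a cap is imposed on the dimension. Without a cap, we prove that almost surely the complex on $n$ vertices has $(e+o(1))\,n\log n/\log\log n$ faces and dimension $(1+o(1))\log n/\log\log n$. We determine both quantities, and the face polynomial, up to a relative error that is a negative power of $\log n$. The dimension of a typical face and the degree of a typical vertex are asymptotically Poisson with mean about $\log\log n$. The proportion of vertices that ever receive a younger neighbour is $(\log n)^{-\delta+o(1)}$, where $\delta=0.086\ldots$ is the Erdős–Ford–Tenenbaum constant.

## 1. Introduction

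Many network models are built one vertex at a time, each newcomer being attached to a random part of the existing structure. In the random recursive tree [16] this part is a uniformly chosen vertex. To describe interactions between groups, one lets the newcomer join a face of a simplicial complex. Bianconi and Rahmede [4] studied complexes of fixed dimension $d$ grown by gluing simplices to $(d-1)$-faces. Fountoulakis, Iyer, Mailler and Sulzbach [9] found the limiting degree distribution for a general class of such models with random vertex weights.

The analysis of these models rests on the linear growth of the *partition function*, the total weight of the choices open to a newcomer. This growth is either deterministic or follows from the theory of Pólya urns [1, 10, 15], where the constant is a Perron root. Once it is known, a single vertex can be followed in an essentially deterministic environment.

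#### Attachment to faces of every dimension

Krapivsky and Lucas [13] recently introduced the parameter-free version of this mechanism, in which the newcomer picks uniformly among *all* faces. They note that the dimension then diverges, and pass to truncated models in which only faces of dimension less than $m$ may be picked. These are urns with $m$ colours, and it is shown in [13] that all their face numbers grow linearly.

The growth of the original model is not covered by this argument and, to our knowledge, even its order of magnitude was unknown. The corresponding urn has infinitely many colours and an infinite Perron root. In continuous time, the expected number of vertices becomes infinite at time $1$, although the actual number stays finite for ever. In this paper we determine the growth of this model.

The closest precedent we know for this behaviour is branching Brownian motion with an unbounded breeding potential. Berestycki, Brunet, Harris and Harris [2], and the same authors with Roberts [3], found its almost sure growth on a logarithmic scale. As in [3], the typical individual here descends from a line that stayed near the extreme position and then turned back. Our question requires more than logarithmic asymptotics, because the number of faces per vertex is the *instantaneous* growth rate of the population.

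### 1.1. Definition of the model

Faces are non-empty, and a face with $d+1$ vertices has dimension $d$. Let $\mathcal K_1$ consist of the single vertex $1$. Given $\mathcal K_n$:

1. Select a face $\sigma$ of $\mathcal K_n$ uniformly at random.
2. Form $\mathcal K_{n+1}$ by adding $\sigma'\cup\{n+1\}$ for every subset $\sigma'\subseteq\sigma$, including the empty one.

The *type* $\omega(v)$ of a vertex $v$ is the number of its older neighbours. Thus $\omega(1)=0$ and $\omega(n+1)=|\sigma|$. The partition function $Z_n$ (the number of faces), the number $f_d(n)$ of $d$-dimensional faces and the dimension $D_n$ satisfy
$$Z_n=\sum_{v\le n}2^{\omega(v)},\qquad f_d(n)=\sum_{v\le n}\binom{\omega(v)}{d},\qquad D_n=\max_{v\le n}\omega(v).$$

**Remark 1.** The faces of $\mathcal K_n$ are exactly the cliques of its underlying graph. The model is therefore also the random chordal graph in which each new vertex is joined to a uniformly chosen clique.

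#### Some more notation

For $y\ge e$ we write $L=\log y$ and define
$$\kappa(y)=y\Big(1-\frac1L\Big),\qquad \rho(y)=y\,e^{\kappa(y)/y},\qquad \nu(y)=\kappa(y)(L-1),$$
$$\phi(y)=\int_e^y\kappa'(z)\log z\,dz,\qquad \tau(y)=\int_e^y\frac{\kappa'(z)\log z}{\rho(z)}\,dz,\qquad \theta(y)=\tau(y)+\frac{y}{\rho(y)}.$$
All six functions increase to infinity. Differentiation gives
$$\tfrac34\le\kappa'\le1,\qquad \rho'\to e,\qquad \phi'=\rho\tau',\qquad \nu'=\rho\theta',\qquad \tau'\sim\theta'\sim\frac{L}{ey}. \tag{1}$$
In particular $\phi\sim\nu\sim yL$ and $\tau\sim\theta\sim L^2/(2e)$. A bounded change in $\tau$ or $\theta$ changes $y$ by a factor $1+O(1/L)$.

Define $y_n$ and $z_n$ by $\nu(y_n)=\log n$ and $\tau(z_n)=\theta(y_n)$, and put
$$r_n=\rho(y_n),\qquad \Lambda_n=\log r_n,\qquad \varepsilon_n=(\log n)^{-1/50}.$$
We write $(x)_b=x(x+1)\cdots(x+b-1)$. In almost sure statements, implied constants may depend on the realisation.

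### 1.2. Main results, Part I: Growth of the partition function

**Theorem 1.1.** *Almost surely,*
$$Z_n=n\,r_n\,(1+O(\varepsilon_n))\qquad\text{and}\qquad D_n=\kappa(z_n)\,(1+O(\varepsilon_n)).$$
*In particular,*
$$Z_n\sim\frac{e\,n\log n}{\log\log n}\qquad\text{and}\qquad D_n\sim\frac{\log n}{\log\log n}.$$

### 1.3. Main results, Part II: Faces and degrees

**Theorem 1.2.** *Fix $A>0$. Almost surely, uniformly over complex $x$ with $|x|\le A$,*
$$\frac1n\sum_{v\le n}x^{\omega(v)}=\frac{r_n^{\,x-1}}{\Gamma(x)}+O\big(\varepsilon_nr_n^{|x|-1}\big),\qquad
\frac1n\sum_{d\ge0}f_d(n)x^d=\frac{r_n^{\,x}}{\Gamma(1+x)}+O\big(\varepsilon_nr_n^{|x|}\big).$$

**Corollary 1.3.** *The following hold almost surely.*

1. *For fixed $d$, the difference between $f_d(n)/n$ and the coefficient of $x^d$ in $r_n^x/\Gamma(1+x)$ tends to $0$.*
2. *For fixed $A$, uniformly in $1\le d\le A\Lambda_n$,*
$$f_d(n)=\frac{n\,\Lambda_n^d}{d!\,\Gamma(1+d/\Lambda_n)}\big(1+O(1/\Lambda_n)\big).$$
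3. *The law of the dimension of a uniform face of $\mathcal K_n$ is at total variation distance $o(1)$ from $\mathrm{Poisson}(\Lambda_n)$.*

Let $B_n$ be the number of vertices of $\mathcal K_n$ that have a younger neighbour. Put $\alpha=1/\log2$ and
$$\delta=1-\frac{1+\log\log2}{\log2},\qquad \Psi(u)=\frac1{\Gamma(\alpha)\sqrt{2\pi\alpha}}\sum_{k\in\mathbb Z}\frac{\alpha^{u-k}}{1+2^{u-k}}.$$
The function $\Psi$ is positive, continuous and $1$-periodic.

**Theorem 1.4.** *The following hold almost surely.*

1. $B_n\sim n\,r_n^{-\delta}\Lambda_n^{-1/2}\,\Psi(\log_2r_n)$.
2. *The law of the degree of a uniform vertex of $\mathcal K_n$ is at total variation distance $o(1)$ from $\mathrm{Poisson}(\Lambda_n)$.*
3. *Every fixed vertex has degree $n^{1-O(1/\log\log n)}$ in $\mathcal K_n$.*

#### Outline of the paper

Section 2 discusses the results. In Section 3 we embed the model in a branching process and locate its largest type. Section 4 estimates the logarithm of the population size. Section 5 converts this into instantaneous growth rates and proves Theorems 1.1 and 1.2. Section 6 treats degrees, and the proofs of the technical lemmas are in the Appendix.

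The following informal calculation explains the functions above. If type $j$ is given weight $x^j$, then weight carried by types near $k$ grows at rate about $xe^{k/x}$. The largest type should therefore advance at speed $\min_x xe^{k/x}/\log x$. The minimum is attained at the point $y$ with $\kappa(y)=k$, so type $\kappa(y)$ appears at about time $\tau(y)$.

A vertex of type $k$ has on average $s^m(m+1)^k$ descendants of generation $m$ within time $s$. For the record vertex, the relevant values turn out to be $m=y$ and $s=y/\rho(y)$. This gives about $e^{\nu(y)}$ vertices at time $\theta(y)$, and this number grows at rate $\rho(y)$.

## 2. Discussion and examples

### 2.1. Explicit expansions

Write $\ell_2=\log\log n$ and $\ell_3=\log\ell_2$. With $L=\log y_n$, the definitions give $\log z_n=L+1/L+O(L^{-2})$, and hence $\kappa(z_n)=y_n(1+O(L^{-2}))$. Solving $\nu(y_n)=\log n$, we obtain almost surely
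$$\frac{Z_n}n=\frac{e\log n}{\ell_2}\Big(1+\frac{\ell_3+1+o(1)}{\ell_2}\Big),\qquad D_n=\frac{\log n}{\ell_2}\Big(1+\frac{\ell_3+2+o(1)}{\ell_2}\Big).$$
With $\gamma$ denoting Euler's constant, the number of edges satisfies
$$\frac{f_1(n)}n=\Lambda_n+\gamma+o(1)=\ell_2-\ell_3+1+\gamma+o(1).$$
The typical face dimension and the typical degree are thus asymptotically normal, with mean and variance $\log\log n$.

### 2.2. Cycles of permutations

The number of cycles of a uniform permutation of $r$ points has generating function $(x)_r/r!\sim r^{x-1}/\Gamma(x)$. By Theorem 1.2, types behave like cycle counts with $r\approx r_n$. A vertex is likely to be attached to when $2^{\omega(v)}\gtrsim r_n$. This is the large deviation event that produces the exponent $\delta$ in the multiplication table problem [8] and in its analogue for permutations [7].

### 2.3. The truncated models

For the model truncated at $m=4$, the values reported in [13] are a Perron root $\lambda=6.510$ and $2.450$ edges per vertex. Our theorems do not apply to that model, but the corresponding expression $\log\lambda+\gamma=2.451$ is already close.

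#### Further discussion

We have not optimised the exponent $1/50$. Our methods do not identify the fluctuations of $Z_n$ or $D_n$, and we do not prove that the lower bound in Theorem 1.4(3) is sharp.

## 3. Growth of the dimension

### 3.1. The branching process

Following Athreya and Karlin [1], we give every face an independent Poisson clock of rate one, started when the face is created. When a clock rings, a new vertex is coned over that face. The successive complexes have the law of $(\mathcal K_n)$.

Say that a face is *owned* by its youngest vertex, and call the owner of the ringing face the *parent* of the new vertex. A vertex of type $k$ then has children of type $j$ at the constant rate
$$M(k,j)=\binom k{j-1},\qquad 1\le j\le k+1,$$
independently of all other vertices. The binomial theorem and induction on $b$ give
$$\sum_jM^b(k,j)\,x^j=(x)_b\,(x+b)^k. \tag{2}$$
Within time $\Delta$, a vertex of type $k$ acquires on average $\Delta^bM^b(k,j)/b!$ new descendants of generation $b$ and type $j$.

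Let $X_k(t)$ be the number of vertices of type $k$ at time $t$, and let $D(t)$ be the largest type. Put
$$G_x(t)=\sum_kX_k(t)x^k,\qquad N(t)=G_1(t).$$
The number of faces is $G_2(t)$. By (2), the compensator of $G_x$ is $x\int_0^tG_{x+1}(u)\,du$.

Let $\sigma_k$ be the time at which type $k$ first appears. Types rise by at most one per generation, so rates are bounded before $\sigma_k$, and $\sigma_k<\infty$ almost surely. Define
$$w_k=\kappa^{-1}(k),\qquad \rho_k=\rho(w_k),\qquad h_k=\prod_{j=1}^kw_j,\qquad \tau_k=\sum_{j=1}^k\frac{\log w_j}{\rho_j},\qquad W(t)=\sum_kh_kX_k(t).$$
Note that $h_k\ge k!$, $\rho_k\sim ek$ and $0<\rho_{k+1}-\rho_k=O(1)$. Comparing sums with integrals, we find a constant $c_0$ such that
$$\log h_k=\phi(w_k)+O(\log k),\qquad \tau_k=\tau(w_k)+c_0+O(k^{-1}\log k). \tag{3}$$

**Proposition 3.1.** *The process does not explode, and there is a finite random variable $T$ such that, almost surely,*
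$$\sigma_k=T+\tau(w_k)+O(k^{-1/5}), \tag{4}$$
$$D(T+\tau(z))=\kappa(z)+O(z^{4/5}),\qquad \log W(T+\tau(z))\le\phi(z)+O(z^{4/5}). \tag{5}$$

### 3.2. The largest type: bounds from above

The sequence $j/w_j=1-1/\log w_j$ is increasing. Hence
$$\sum_jM(k,j)h_j=h_{k+1}\sum_{l=0}^k\frac1{l!}\prod_{i=0}^{l-1}\frac{k-i}{w_{k+1-i}}\le h_{k+1}\,e^{(k+1)/w_{k+1}}=\rho_{k+1}h_k.$$
It follows that $W(t)\exp(-\int_0^t\rho_{D(u)+1}\,du)$, stopped at any $\sigma_k$, is a non-negative supermartingale started at $1$. By the maximal inequality, there is an almost surely finite $C_1$ such that, for all $k$,
$$\log h_k\le\log W(\sigma_k)\le C_1+\sum_{j=1}^k\rho_j(\sigma_j-\sigma_{j-1}).$$
Put
$$\beta_k=\sigma_k-\tau_k,\qquad \bar\beta_k=\frac1{\rho_k}\Big(\sum_{j=1}^{k-1}(\rho_{j+1}-\rho_j)\beta_j-C_1\Big).$$
Since $\sum_{j\le k}\rho_j(\tau_j-\tau_{j-1})=\log h_k$, summation by parts turns the previous inequality into
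$$0\le\log W(\sigma_k)-\log h_k\le\rho_k(\beta_k-\bar\beta_k). \tag{6}$$
Now $\bar\beta_{k+1}$ is a convex combination of $\bar\beta_k$ and $\beta_k$. So (6) shows that $(\bar\beta_k)$ is non-decreasing and that $\beta_k\ge\bar\beta_1$. As $\tau_k\to\infty$, we get $\sigma_k\to\infty$, and there is no explosion.

### 3.3. Technical lemmas

Our lower bounds follow a large population through blocks of generations, as in the classical arguments for branching random walks [5, 11]. The next three lemmas are proved in the Appendix.

**Lemma 3.2.** *For integers $k\ge0$, $b\ge1$ and real $x>0$, there is an integer $j$ with*
$$\Big|\,j-\sum_{p=0}^{b-1}\frac x{x+p}-\frac{kx}{x+b}\Big|\le1\qquad\text{and}\qquad M^b(k,j)\ge\frac{(x)_b\,(x+b)^k}{(k+b)\,x^j}.$$

**Lemma 3.3.** *Let $K$ be large. Suppose that $k\le K$, $b\le K^{1/4}$, $|j-k|\le b\log^2K$, $\Delta\le1$ and $\mu:=\Delta^bM^b(k,j)/b!\ge1$. Suppose that at some stopping time there are at least $P\ge\exp(K^{3/5})$ vertices of type $k$. Then, with conditional probability at least $1-\exp(-K^{1/2})$, there are at least $P\mu/2$ vertices of type $j$ a time $\Delta$ later.*

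**Lemma 3.4.** *Almost surely, for all large $k$, there are at least $\exp((4k)^{3/5})$ vertices of type $k-\lceil k^{3/5}\rceil$ at time $\sigma_k+1/k$.*

### 3.4. The largest type: bounds from below

**Lemma 3.5.** *Almost surely, for all large $k$ and all $k'\ge k$, we have $\beta_{k'}\le\beta_k+k^{-1/5}$.*

*Proof.* We first describe one block. Let $K$ be a large integer, $b=\lfloor K^{1/4}\rfloor$, $x=w_K$ and $L=\log x$. Since $K/x=1-1/L$, Lemma 3.2 provides a type $j=K+b/L+O(1)$. With Stirling's formula it also gives
$$\log\frac{\Delta^bM^b(K,j)}{b!}\ge b\log\frac{e\Delta}b+bL+K\log\Big(1+\frac bx\Big)-(j-K)L-O(L)=b\log\frac{\Delta\rho_K}b-O(L).$$
Choose $\Delta=(b+L^2)/\rho_K$. The mean on the left is then at least $2e$, and
$$\Delta=(\tau_j-\tau_K)\big(1+O(K^{-1/4}\log^2K)\big).$$
We have $j^{3/5}\le K^{3/5}+1$. So, by Lemma 3.3, a population of $\exp(K^{3/5})$ vertices of type $K$ yields $\exp(j^{3/5})$ vertices of type $j$ after time $\Delta$, except with probability $\exp(-K^{1/2})$.

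Start at time $\sigma_k+1/k$ from type $k_0=k-\lceil k^{3/5}\rceil$, using Lemma 3.4, and repeat this block. We obtain deterministic types $k_0<k_1<\cdots$. The probability that some block fails is at most $\sum_{K\ge k_0}\exp(-K^{1/2})$, which is summable in $k$. Hence, almost surely for all large $k$ and all $i$,
$$\sigma_{k_i}\le\sigma_k+\frac1k+\tau_{k_i}-\tau_{k_0}+O\Big(\sum_{q\ge k_0}q^{-5/4}\log^3q\Big).$$
The error term is $O(k^{-1/4}\log^3k)$, and $\tau_k-\tau_{k_0}=O(k^{-2/5}\log k)$. If $k_i$ is the first of these types that is at least $k'$, then $\tau_{k_i}-\tau_{k'}=O(k^{-3/4}\log k)$. The claim follows. ∎

*Proof of Proposition 3.1.* The sequence $\beta_k$ is bounded below. By Lemma 3.5 it converges to a finite limit $T_0$, and $\beta_k\ge T_0-k^{-1/5}$ for large $k$. The weighted averages $\bar\beta_k$ have the same limit and are non-decreasing, so $\bar\beta_k\le T_0$.

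Lemma 3.5 also gives $\beta_j\ge\beta_k-j^{-1/5}$ for all large $j<k$. Inserting this in the definition of $\bar\beta_k$ yields
$$\rho_kT_0\ge\rho_k\bar\beta_k\ge\rho_k\beta_k-O(k^{4/5}).$$
Thus both $\beta_k$ and $\bar\beta_k$ equal $T_0+O(k^{-1/5})$. With $T=T_0+c_0$, equation (3) gives (4). Moreover, (3) and (6) give $\log W(\sigma_k)=\phi(w_k)+O(k^{4/5})$.

By (1) and (4), for a large enough random constant $C$, the time $T+\tau(z)$ lies between two times $\sigma_{k_\pm}$ with $w_{k_\pm}=z\pm Cz^{4/5}/\log z+O(1)$. Since $D$ and $W$ are non-decreasing, (5) follows. ∎

## 4. Growth of the population

**Proposition 4.1.** *Almost surely, $\log N(T+\theta(y))=\nu(y)+O(y^{4/5}\log y)$ as $y\to\infty$.*

As $N$ is non-decreasing and $\nu'=O(L)$, it is enough to consider integer $y$. Throughout this section we abbreviate $\kappa=\kappa(y)$.

### 4.1. The population: bounds from above

For deterministic $t$ and $0\le u\le t$, let
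$$Q_t(u)=\sum_{i=0}^y(t-u)^iG_{i+1}(u),\qquad H_t(u)=Q_t(0)+(y+1)\int_0^u(t-s)^yG_{y+2}(s)\,ds.$$
The drift terms of $Q_t$ telescope, so $Q_t-H_t$ is a local martingale started at $0$. Also $Q_t\ge0$ and $Q_t(t)=N(t)$.

Let $a=\exp(\nu(y)+y^{4/5}L)$. Stopping when $H_t$ reaches $a$ and applying Markov's inequality, as in Lenglart's inequality [14], we get
$$\mathbb P\big(N(t)\ge y^4a,\ H_t(t)<a\big)\le y^{-4}.$$
By the Borel–Cantelli lemma, almost surely for large $y$, none of these events occurs for $t\in\{1/y,2/y,\dots,y\}$. By (1), one of these values of $t$ lies between $T+\theta(y-1)$ and $t_*:=T+\theta(y)$. Since $H_t(t)$ increases with $t$, the upper bound in Proposition 4.1 will follow from
$$\log H_{t_*}(t_*)\le\nu(y)+O(y^{4/5}). \tag{7}$$

As $t_*=O(L^2)$, we have $\log Q_{t_*}(0)=O(y\log L)$, which is negligible. The ratio $(y+2)^k/h_k$ is largest at $k=\kappa+O(1)$. Hence, by (3),
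$$\log G_{y+2}(u)\le\log W(u)+\kappa L-\phi(y)+O(L).$$
Here $\kappa L-\phi(y)=\int_e^y\kappa(z)\,dz/z\le y$. So, by (5), the integrand $(t_*-u)^yG_{y+2}(u)$ is at most $\exp((\frac12+o(1))yL)$ for $u\le T+\tau(y/2)$.

The remaining values of $u$ have the form $T+\tau(z)$ with $y/2\le z\le2y$. There the logarithm of the integrand is at most
$$g(z)+\kappa L-\phi(y)+O(y^{4/5}),\qquad\text{where}\quad g(z)=y\log(\theta(y)-\tau(z))+\phi(z).$$
We claim that $g$ is largest at $z=y$. Put $\zeta=\tau(y)-\tau(z)$ and $s_*=y/\rho(y)=e^{-\kappa/y}\le1$. By (1), $g'(z)$ has the sign of
$$\frac{\rho(z)}{\rho(y)}\Big(1+\frac\zeta{s_*}\Big)-1.$$
In the present range, $\rho(z)/\rho(y)=\exp(O(|\zeta|/L))$ and $\rho(z)/\rho(y)\ge1/3$. For large $y$, the first estimate shows that the displayed quantity is negative for $\zeta<0$ and positive for $0<\zeta\le3$. The second shows that it is positive for $\zeta>3$. This proves the claim.

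Finally $g(y)=\phi(y)-\kappa$, and $\kappa L-\kappa=\nu(y)$. This proves (7).

### 4.2. The population: bounds from below

We follow the descendants of a record vertex while their types decrease. Put
$$k=\lfloor\kappa\rfloor,\qquad k_0=k-\lceil k^{3/5}\rceil,\qquad \eta=y^{-1/5},\qquad b=\lfloor y^{1/4}\rfloor,\qquad x_i=(1-\eta)y-ib.$$
Let $I$ be the largest index with $x_I\ge y^{3/4}$. Let $\lambda=x_0e^{k_0/x_0}$ and $\Delta=b/\lambda$. For $i<I$, let $k_{i+1}$ be the type given by Lemma 3.2 for $(k_i,b,x_{i+1})$. Write $q_i=k_i/x_i$.

Since $x_i=x_{i+1}+b$ and $b^2\le x_{i+1}$, Lemma 3.2 gives
$$k_{i+1}-k_i=b(1-q_i)+O(1),\qquad q_{i+1}-q_i=\log\frac{x_i}{x_{i+1}}+O\Big(\frac1{x_{i+1}}\Big). \tag{8}$$
Summing the second relation, we obtain
$$q_i=\log(\lambda/x_i)+O(L/b). \tag{9}$$
In particular $q_i=O(L)$ and $|k_{i+1}-k_i|=O(bL)$. Also $k_i\le k_0+ib\le2y$. For large $y$ we have $q_0\ge1-1/L+3\eta/4$, and $L/b=o(\eta)$. So (9) yields
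$$q_i\ge1-1/L+\eta/2\qquad(0\le i\le I). \tag{10}$$

Let $\mu_i=\Delta^bM^b(k_i,k_{i+1})/b!$. By Lemma 3.2 and Stirling's formula,
$$\log\mu_i\ge\int_{x_{i+1}}^{x_i}\log\frac{ex}\lambda\,dx+k_i\log x_i-k_{i+1}\log x_{i+1}-O(L). \tag{11}$$
We use this inequality in two ways.

First, by (9), the integral is at least $b(1-q_i)-O(L)$. By (8), the next two terms add up to at least $bq_i-b(1-q_i)\log x_{i+1}-O(L)$. Together with (10), this gives
$$\log\mu_i\ge b\big(1-(1-q_i)\log x_{i+1}\big)-O(L)\ge b\eta L/2-O(L).$$
As $b\eta\to\infty$, we have $\mu_i\ge2$ for all $i$ when $y$ is large.

Second, (11) telescopes. A primitive of $\log(ex/\lambda)$ is $x\log(x/\lambda)$, which equals $-k_0$ at $x_0$. Since $I\le y/b$ and $k_I=O(y^{3/4}L)$,
$$\sum_{i<I}\log\frac{\mu_i}2\ge k_0(\log x_0-1)-O(y^{3/4}L^2)=\nu(y)-O(y^{4/5}).$$

Now start from the population of Lemma 3.4 and apply Lemma 3.3 with $K=2y$ to each of the $I$ blocks. Because $\mu_i\ge2$, the population never falls below $\exp(K^{3/5})$. The total failure probability is at most $y\exp(-y^{1/2})$, which is summable. The blocks take time
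$$I\Delta\le x_0/\lambda=e^{-q_0}\le y/\rho(y).$$
By (4), almost surely for large $y$, there are therefore $\exp(\nu(y)-O(y^{4/5}))$ vertices by time $T+\theta(y)+O(y^{-1/5})$.

Finally, replace $y$ by $y-\lceil y^{4/5}\rceil$. By (1), this absorbs the error in the time and changes $\nu$ by $O(y^{4/5}L)$. The proof of Proposition 4.1 is complete. ∎

## 5. The face profile

From now on, for large $t$, we define $y=y(t)$ by $t=T+\theta(y)$. We put $r=r(t)=\rho(y)$ and $N=N(t)$.

**Proposition 5.1.** *Fix $A\ge1$. Almost surely, as $t\to\infty$, we have $G_2(t)/N=r(1+O(y^{-0.09}))$ and, uniformly over complex $|x|\le A$,*
$$\frac{G_x(t)}N=\frac{r^{x-1}}{\Gamma(x)}+O\big(r^{|x|-1}y^{-1/40}\big).$$

#### Proof overview

We expand $G_x(t)$ backwards over $m=\lfloor y^{0.99}\rfloor$ generations. This number is small enough for the martingale terms to be negligible. It is also large enough for the resulting kernel to smooth out the error in Proposition 4.1. The expansion gives the integer values of $x$ first. It also writes $G_x(t)/N$ as a mixture of the functions $R^{x-1}/\Gamma(x)$, and the integer values force $R$ to be close to $r$.

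### 5.1. Technical lemmas

Both lemmas are proved in the Appendix. The second is Selberg's method of extracting coefficients [17].

**Lemma 5.2.** *Let $(Y_j)_{j\ge1}$ be counting processes with continuous compensators $\hat Y_j$. Almost surely there is $C<\infty$ such that, for all $j$ and $t$,*
$$|Y_j(t)-\hat Y_j(t)|\le Cj^3(1+Y_j(t))^{2/3}.$$

**Lemma 5.3.** *Fix $A$ and an entire function $g$. Suppose that $F$ is a polynomial with $F(x)=e^{\Lambda x}g(x)+O(\varepsilon e^{\Lambda|x|})$ for $|x|\le A$. Then, uniformly for $1\le j\le A\Lambda$, the coefficient of $x^j$ in $F$ is*
$$\frac{\Lambda^j}{j!}\Big(g(j/\Lambda)+O\big(j/\Lambda^2+\varepsilon\sqrt j\big)\Big).$$

### 5.2. Proof of Proposition 5.1

We may take $A$ to be an integer. By (1), the function $t\mapsto\nu(y(t))$ has derivative $r(t)$, and $r'(t)=O(y)$. So Proposition 4.1 gives, for $|h|\le1$,
$$\log N(t+h)-\log N(t)=rh+O(yh^2+y^{4/5}L). \tag{12}$$
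By (5), we also have $D(t+1)\sim y$ and $W(t+1)\le N^{1+o(1)}$, where $\log N\sim yL$.

*Step 1: removing the noise.* Let $\hat X_j$ be the compensator of $X_j$. Both processes vanish at time $u$ if $j>D(u)+1$. By (2), for every complex $x$,
$$G_x(u)=1+x\int_0^uG_{x+1}(s)\,ds+\xi_x(u),\qquad \xi_x(u)=\sum_{j\ge1}x^j\big(X_j(u)-\hat X_j(u)\big). \tag{13}$$
Let $u\le t+1$ and $j\le D(u)+1$. Then $(2m)^j\le N^{0.99+o(1)}$. Since $h_j\ge j!$, we also have $(2m)^jX_j(u)\le e^{2m}W(u)\le N^{1+o(1)}$. Therefore
$$(2m)^j(1+X_j(u))^{2/3}=(2m)^{j/3}\big((2m)^j(1+X_j(u))\big)^{2/3}\le N^{0.33+2/3+o(1)}.$$
Lemma 5.2 now gives $|\xi_x(u)|\le N^{0.997}$ for all $|x|\le2m$ and $u\le t+1$.

Iterate (13) a total of $m'\le m$ times. For bounded $x$, the errors are multiplied by at most $\sum_{i<m}|(x)_i|(t+1)^i/i!$. This is $N^{o(1)}$, because $t=O(L^2)$. Thus, uniformly for bounded $x$, $1\le m'\le m$ and $|t'-t|\le1$,
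$$G_x(t')=\frac{(x)_{m'}}{(m'-1)!}\int_0^{t'}s^{m'-1}G_{x+m'}(t'-s)\,ds+O(N^{0.998}). \tag{14}$$

Consider the measure
$$m\,s^{m-1}(m+1)^kX_k(t-s)\,ds$$
on pairs $(s,k)$ with $0<s\le t$ and $k\ge0$. By (14) with $x=1$ and $m'=m$, its total mass is $N(1+O(N^{-0.002}))$. We write $\hat{\mathbb P}$ and $\hat{\mathbb E}$ for probability and expectation under its normalisation.

*Step 2: concentration of $s$.* Apply (14) with $x=1$, $m'=m$ and $t'=t+h$, and keep only the part of the integral that comes from times before $t$. Together with (12), this gives
$$\hat{\mathbb E}\big[(1+h/s)_+^{m-1}\big]\le\exp\big(rh+O(yh^2+y^{4/5}L)\big).$$
Let $\eta=y^{-0.09}$ and $V=m/(rs)$, and take $h=\pm\eta m/r$. Then $yh^2=O(y^{4/5})$, so
$$\hat{\mathbb E}\big[(1\pm\eta V)_+^{m-1}\big]\le\exp\big(\pm\eta m+O(y^{4/5}L)\big). \tag{15}$$
For large $y$ and either choice of sign,
$$\big(1\pm\eta(1\pm2\eta)\big)^{m-1}\ge\exp(\pm\eta m+\eta^2m).$$
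Since $\eta^2m\sim y^{0.81}$, Markov's inequality and (15) show that
$$\hat{\mathbb P}(|V-1|\ge2\eta)\le2\exp(-y^{4/5}).$$
For fixed $p\ge0$, the function $v^p(1+\eta v)^{-(m-1)}$ is decreasing on $[1,\infty)$. So (15) also gives $\hat{\mathbb E}[V^p;V\ge1+2\eta]=O(\exp(-y^{4/5}))$. Hence $\hat{\mathbb E}[V^p]=1+O(\eta)$.

*Step 3: integer $x$.* For a fixed integer $p\ge0$, apply (14) with $x=p+1$ and $m'=m-p$. We obtain
$$\frac{G_{p+1}(t)}N=\frac{(m-1)\cdots(m-p)}{p!}\,\hat{\mathbb E}[s^{-p}]\,\big(1+O(N^{-0.002})\big)+O(N^{-0.002})=\frac{r^p}{p!}(1+O(\eta)). \tag{16}$$
The case $p=1$ is the first assertion of the proposition.

*Step 4: general $x$.* Under $\hat{\mathbb P}$ we have $k\le2y$. With $R=me^{k/m}$, it follows that, uniformly for bounded $x$,
$$\frac{(x)_m}{m!}\Big(\frac{m+x}{m+1}\Big)^k=\frac{R^{x-1}}{\Gamma(x)}\big(1+O(y^{-0.98})\big).$$
So (14) with $m'=m$ gives
$$\frac{G_x(t)}N=\frac{\hat{\mathbb E}\big[R^{x-1}(1+O(y^{-0.98}))\big]}{\Gamma(x)}+O(N^{-0.002}). \tag{17}$$
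Let $U=R/r$. Comparing (16) with (17) shows that $\hat{\mathbb E}[U^p]=1+O(\eta)$ for each fixed integer $p\ge0$. In particular, $\hat{\mathbb E}[(U-1)^2]=O(\eta)$. Moreover, $U\ge m/r\ge y^{-0.01}/3$.

Since $R,r\ge1$, integrating the derivative of $u\mapsto u^{x-1}$ between $r$ and $R$ gives, for $|x|\le A$,
$$|R^{x-1}-r^{x-1}|\le(A+1)\,r^{|x|-1}\,|U-1|\,(1+U^{-2}+U^A).$$
By the Cauchy–Schwarz inequality, the expectation of the right-hand side is
$$O\big(r^{|x|-1}\eta^{1/2}y^{0.02}\big)=O\big(r^{|x|-1}y^{-1/40}\big).$$
Inserting this in (17) completes the proof. ∎

### 5.3. Proofs of Theorems 1.1 and 1.2 and Corollary 1.3

Let $t_n$ be the birth time of vertex $n$. Proposition 4.1 gives $\log n=\nu(y(t_n))+O(y^{4/5}L)$. By (1), it follows that
$$y(t_n)=y_n\big(1+O(y_n^{-1/5})\big),\qquad r(t_n)=r_n\big(1+O(y_n^{-1/5})\big).$$
As $y_n\sim\log n/\log\log n$, we have $y_n^{-1/40}=O(\varepsilon_n)$. Proposition 5.1 therefore gives the estimate for $Z_n=G_2(t_n)$ and the first formula of Theorem 1.2. The second formula follows from $\sum_df_d(n)x^d=G_{1+x}(t_n)$ and $|1+x|-1\le|x|$.

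Next write $t_n=T+\tau(z)$, so that $\tau(z)=\theta(y(t_n))$. By (1), $z=z_n(1+O(y_n^{-1/5}))$. The estimate for $D_n$ now follows from (5).

For Corollary 1.3(1), use Cauchy's formula on the circle $|x|=1/\Lambda_n$. The error is $O(\varepsilon_n\Lambda_n^d)=o(1)$. Part (2) is Lemma 5.3 with $g(x)=1/\Gamma(1+x)$. For $|d-\Lambda_n|\le\Lambda_n^{2/3}$, part (2) gives $f_d(n)/Z_n\sim e^{-\Lambda_n}\Lambda_n^d/d!$ uniformly. This range carries Poisson mass $1-o(1)$, which proves (3). ∎

## 6. The degree profile

We now prove Theorem 1.4. Write $\Lambda=\log r$. Apply Lemma 5.3 to $rG_x(t)/N$ with $g=1/\Gamma$, and note that $1/\Gamma(k/\Lambda)$ is of order $k/\Lambda$ when $k/\Lambda$ is bounded. We obtain, uniformly for $1\le k\le4\Lambda$,
$$X_k(t)=N\pi_k\big(1+O(1/\Lambda)\big),\qquad \pi_k=\frac{\Lambda^k}{r\,k!\,\Gamma(k/\Lambda)}. \tag{18}$$

### 6.1. Vertices with a younger neighbour

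The first younger neighbour of a vertex $v$ must have chosen a face owned by $v$. So $v$ has a younger neighbour if and only if it has a child.

As in [9], we follow such a vertex after replacing the partition function by its deterministic equivalent. The factor $r/(r+2^k)$ that results for childless vertices is the counterpart of the first term in the degree formula of [9].

Let $Y_k(t)$ count the vertices of type $k\ge1$ that have a child. This counting process has intensity $2^k(X_k-Y_k)$. Applying Lemma 5.2 and solving the resulting linear equation, we get
$$Y_k(t)=\int_0^t2^ke^{-2^ks}X_k(t-s)\,ds+O(k^3N^{2/3}). \tag{19}$$

Let $s_0=10\Lambda/r$ and $\tilde N(u)=\int_0^uG_2$. By Step 1 above, $\tilde N(u)=N(u)(1+O(N(u)^{-0.003}))$. For $u\in[t-s_0,t]$ we have $r(u)=r+O(\Lambda)$. So Proposition 5.1 gives $\tilde N'(u)/\tilde N(u)=r(1+O(y^{-0.09}))$ on this interval. Integrating, and using (18) at time $t-s$, we obtain
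$$N(t-s)\sim Ne^{-rs},\qquad X_k(t-s)\sim N\pi_ke^{-rs},$$
uniformly for $0\le s\le s_0$ and $1\le k\le3\Lambda$.

The range $s>s_0$ contributes at most $N(t-s_0)=O(Nr^{-10})$ to (19). The number of vertices of type greater than $3\Lambda$ is at most $3^{-3\Lambda}G_3(t)=O(N/r)$, by (16). Hence the proportion of vertices with a child is
$$(1+o(1))\sum_{1\le k\le3\Lambda}\pi_k\,\frac{2^k}{2^k+r}+O(1/r). \tag{20}$$

Write $k=\alpha\Lambda+u$, so that $2^k=r2^u$. Note that $\delta=1-\alpha(1-\log\alpha)$. For bounded $u$, Stirling's formula gives
$$\pi_k\sim\frac{r^{-\delta}\alpha^{-u}}{\Gamma(\alpha)\sqrt{2\pi\alpha\Lambda}}.$$
The concave function $k-k\log(k/\Lambda)$ lies below its tangent at $\alpha\Lambda$. So $\pi_k=O(r^{-\delta}\Lambda^{-1/2}\alpha^{-u})$ throughout the range of summation.

Since $1<\alpha<2$, the quantity $\alpha^{-u}/(1+2^{-u})$ decays exponentially as $|u|\to\infty$. Therefore (20) is asymptotic to $r^{-\delta}\Lambda^{-1/2}\Psi(\log_2r)$. Taking $t=t_n$ proves part (1).

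### 6.2. Typical vertices and old vertices

By part (1), the degree equals the type for all but $o(n)$ vertices. By (18), $X_k(t_n)/n\sim e^{-\Lambda_n}\Lambda_n^k/k!$ uniformly for $|k-\Lambda_n|\le\Lambda_n^{2/3}$. This proves part (2).

For part (3), fix $v$ and let $w$ be the first vertex coned over the face $\{v\}$. Define a complex $\mathcal L$, starting from $\{w\}$, as follows. Whenever $\{v\}\cup\sigma$ rings for some $\sigma\in\mathcal L$, cone the new vertex over $\sigma$ in $\mathcal L$. Then $\mathcal L$ is a copy of the whole process, started at the birth of $w$, and all its vertices are neighbours of $v$.

Proposition 4.1 applies to $\mathcal L$ with $T$ replaced by another finite random variable. By (1), a bounded shift in time changes $\nu(y(t))$ by $O(y)$. Hence $\mathcal L$ has at least $n\exp(-O(y_n))$ vertices at time $t_n$. As $y_n\sim\log n/\log\log n$, part (3) follows. ∎

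## 7. Appendix

### 7.1. Proof of Lemma 3.2

Let $p(z)=(z)_b(z+b)^k$. The polynomial $z\mapsto p(xz)/p(x)$ is the generating function of a sum of $k+b$ independent Bernoulli variables. Their parameters are $x/(x+i)$ for $0\le i<b$, and $x/(x+b)$ repeated $k$ times. By (2), this sum equals $j$ with probability $M^b(k,j)x^j/p(x)$.

The sum takes at most $k+b$ values, so a mode has probability at least $1/(k+b)$. Darroch's theorem [6] states that a mode of a sum of independent Bernoulli variables differs from the mean by at most $1$. ∎

### 7.2. Proof of Lemma 3.3

For each of the $P$ vertices, count its descendants of generation $b$ and type $j$ that are born in the next $\Delta$ units of time, through children born after the stopping time. These counts concern disjoint sets of vertices. They are independent copies of a variable $Y$ with mean $\mu$.

Types rise by at most one per generation, so all types on the relevant lines of descent lie in $[j-b,k+b]$. Put $l=2b+b\log^2K+1$. A vertex with type in this interval has children with types in this interval at total rate at most $R=(2K)^{l+1}$.

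Hence $Y$ is dominated by generation $b$ of a Galton–Watson process with $\mathrm{Poisson}(R)$ offspring. Therefore
$$\mathbb E[Y^2]\le(R+R^2)^b=\exp\big(O(K^{1/2}\log^3K)\big).$$
By Chebyshev's inequality, the failure probability is at most $4\,\mathbb E[Y^2]/(P\mu^2)$. This is at most $\exp(-K^{1/2})$ for large $K$. ∎

### 7.3. Proof of Lemma 3.4

Let $l=\lceil k^{3/5}\rceil$. Within time $1/k$, the vertex born at $\sigma_k$ has a Poisson number of children of type $k-l$. For large $k$, the mean of this number is
$$\frac1k\binom k{l+1}\ge\frac1k\Big(\frac k{l+1}\Big)^{l+1}\ge\exp\big(\tfrac13k^{3/5}\log k\big).$$
Chebyshev's inequality and the Borel–Cantelli lemma give the claim. ∎

### 7.4. Proof of Lemma 5.2

Stop $Y_j-\hat Y_j$ when $\hat Y_j$ reaches $2^i$. By Doob's inequality, the supremum of its absolute value exceeds $j2^{2i/3}$ with probability at most $j^{-2}2^{-i/3}$. This is summable over $i\ge0$ and $j\ge1$. So almost surely, for some $C'\ge1$ and all $j$ and $t$,
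$$|Y_j-\hat Y_j|\le C'j(1+\hat Y_j)^{2/3}.$$
If the right-hand side is at most $(1+\hat Y_j)/2$, then $1+\hat Y_j\le2(1+Y_j)$. Otherwise $1+\hat Y_j\le(2C'j)^3$. The stated bound holds in both cases. ∎

### 7.5. Proof of Lemma 5.3

Apply Cauchy's formula on the circle of radius $x_0=j/\Lambda$, and write
$$g(x)=g(x_0)+g'(x_0)(x-x_0)+O(|x-x_0|^2).$$
The constant term contributes $g(x_0)\Lambda^j/j!$. The linear term contributes exactly $0$. The quadratic term contributes
$$O\Big(x_0^{2-j}\int_{-\pi}^\pi\vartheta^2e^{j\cos\vartheta}\,d\vartheta\Big)=O\big(x_0^{2-j}e^jj^{-3/2}\big).$$
The error in the hypothesis contributes $O(\varepsilon x_0^{-j}e^j)$. Since $\Lambda^j/j!$ is of order $x_0^{-j}e^jj^{-1/2}$, the lemma follows. ∎

## References

[1] K. B. Athreya and S. Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. *Ann. Math. Statist.* 39 (1968), 1801–1817.

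[2] J. Berestycki, É. Brunet, J. W. Harris and S. C. Harris. The almost-sure population growth rate in branching Brownian motion with a quadratic breeding potential. *Statist. Probab. Lett.* 80 (2010), 1442–1446.

[3] J. Berestycki, É. Brunet, J. W. Harris, S. C. Harris and M. I. Roberts. Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential. *Stochastic Process. Appl.* 125 (2015), 2096–2145.

[4] G. Bianconi and C. Rahmede. Network geometry with flavor: from complexity to quantum geometry. *Phys. Rev. E* 93 (2016), 032315.

[5] J. D. Biggins. Chernoff's theorem in the branching random walk. *J. Appl. Probab.* 14 (1977), 630–636.

[6] J. N. Darroch. On the distribution of the number of successes in independent trials. *Ann. Math. Statist.* 35 (1964), 1317–1321.

[7] S. Eberhard, K. Ford and B. Green. Permutations fixing a $k$-set. *Int. Math. Res. Not.* (2016), 6713–6731.

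[8] K. Ford. The distribution of integers with a divisor in a given interval. *Ann. of Math.* 168 (2008), 367–433.

[9] N. Fountoulakis, T. Iyer, C. Mailler and H. Sulzbach. Dynamical models for random simplicial complexes. *Ann. Appl. Probab.* 32 (2022), 2860–2913.

[10] S. Janson. Functional limit theorems for multitype branching processes and generalized Pólya urns. *Stochastic Process. Appl.* 110 (2004), 177–245.

[11] J. F. C. Kingman. The first birth problem for an age-dependent branching process. *Ann. Probab.* 3 (1975), 790–801.

[12] P. L. Krapivsky. Random recursive hypergraphs. *J. Phys. A* 56 (2023), 195001. (The hypergraph analogue of the model in [13].)

[13] P. L. Krapivsky and M. Lucas. Random recursive simplicial complexes. arXiv:2608.26547 (2026).

[14] E. Lenglart. Relation de domination entre deux processus. *Ann. Inst. H. Poincaré Sect. B* 13 (1977), 171–179.

[15] C. Mailler and D. Villemonais. Stochastic approximation on noncompact measure spaces and application to measure-valued Pólya processes. *Ann. Appl. Probab.* 30 (2020), 2393–2438.

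[16] H. S. Na and A. Rapoport. Distribution of nodes of a tree by degree. *Math. Biosci.* 6 (1970), 313–329.

[17] A. Selberg. Note on a paper by L. G. Sathe. *J. Indian Math. Soc.* 18 (1954), 83–87.
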